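# The critical exponent for the dissipative Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical exponent for $\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=|u|^p$, $0<\tau<\beta$, in every dimension $n\ge2$, and we decide the critical case. Within the range of the local $H^2$ theory, small data give global solutions if and only if $p>10/3$ for $n=2$, $p>7/3$ for $n=3$, and $p\ge p_S(n)$ for $n\geq 4$, where $p_S$ is the Strauss exponent. In contrast with the wave equation, the Strauss exponent itself lies in the existence range. The existence theorem needs no symmetry and also holds for the strongly damped wave equation, $\tau=0$.

## 1. Introduction

Let $n\ge2$, $0\le\tau<\beta$ and $p>1$. We study

$$Lu:=\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=|u|^p,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2). \tag{1.1}$$

For $\tau>0$ this is the dissipative Moore–Gibson–Thompson (MGT) equation. For $\tau=0$ it is the strongly damped wave equation; we then drop the third initial condition and put $u_2=0$.

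Let $p_S(n)$ be the positive root of $(n-1)p^2-(n+1)p-2=0$, and put

$$p_D(n)=\frac{4n+2}{3(n-1)}.$$

Thus $p_D(2)=10/3$, $p_D(3)=7/3$ and $p_D(4)=p_S(4)=2$. When discussing $H^2$ solutions we assume

$$p\le \frac n{n-4}\quad\text{if } n\ge5, \tag{H}$$

so that $H^2\subset L^{2p}$.

### Previous results

For $0<\tau<\beta$, Chen and Ikehata [CI] proved small data global existence for $n\le8$, $p\ge2$ and $p>\frac{n+2}{n-1}$, under upper bounds on $p$ that imply (H). They proved nonexistence of global weak solutions for $p\le\frac{n+1}{n-1}$. Linear $L^p$–$L^q$ estimates were obtained later in [CMQ]. I know of no determination of the critical exponent for this equation in any dimension $n\geq2$.

For $\tau=0$, the classical existence result is that of D'Abbicco and Reissig [DR], with the same threshold $\frac{n+2}{n-1}$. The recent preprint [R] shows that, for $n\ge4$ and compactly supported **radial** data, the critical exponent is $p_S(n)$. It also records that the critical exponent lies below $p_S(n)$ for $n=2,3$. I understand the values $10/3$ and $7/3$ to be known when $\tau=0$. I have seen only part of [R], and I claim no priority for $\tau=0$ when $n\le3$ or when the data are radial.

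Without dissipation, blow-up occurs at $p=p_S(n)$. See [YZ] for the wave equation with $n\ge4$, and [CP] for the conservative MGT equation, $\tau=\beta$.

### Results

**Theorem 1 (global existence).** *Let $0\le\tau<\beta$. Assume (H) and*

$$p>\tfrac{10}3\ \ (n=2),\qquad p>\tfrac73\ \ (n=3),\qquad p\ge p_S(n)\ \ (n\ge4). \tag{1.2}$$

*If*

$$\varepsilon:=\|\langle x\rangle^nu_0\|_{H^2}+\|\langle x\rangle^nu_1\|_{H^2}+\|\langle x\rangle^nu_2\|_{L^2}$$

*is small enough, then (1.1) has a unique solution $u\in C([0,\infty);H^2)$. If $p\ge2$, $p>p_D(n)$ and $u_0=u_1=0$, it suffices that $\|u_2\|_{L^1\cap L^2}$ be small.*

**Theorem 2 (nonexistence, arbitrary data).** *Let $0\le\tau<\beta$, $u_0,u_1,u_2\in L^1$ and $\int(u_1+\tau u_2)\,dx>0$. There is no global weak solution of (1.1) if*

$$1<p\le\tfrac{10}3\ \ (n=2),\qquad 1<p\le\tfrac73\ \ (n=3),\qquad 1<p<\tfrac n{n-2}\ \ (n\ge4).$$

**Theorem 3 (blow-up up to the Strauss exponent).** *Let $0<\tau<\beta$, $n\ge5$ and $1<p<p_S(n)$. Let $(u_0,u_1,u_2)\in H^2\times H^2\times L^2$ be radial and compactly supported, with $\int(u_1+\tau u_2)\,dx>0$. Then the $H^2$ solution blows up in finite time.*

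Since $n/(n-2)=p_S(n)$ for $n=4$, we obtain the following.

**Corollary.** *Let $0<\tau<\beta$ and assume (H). All data with $\varepsilon$ sufficiently small give global solutions if and only if (1.2) holds.*

| $n$ | blow-up in [CI] | existence in [CI] | blow-up here | existence here |
|---|---|---|---|---|
| 2 | $p\le3$ | $p>4$ | $p\le10/3$ | $p>10/3$ |
| 3 | $p\le2$ | $p>5/2$ | $p\le7/3$ | $p>7/3$ |
| 4 | $p\le5/3$ | $p>2$ | $p<2$ | $p\ge2$ |
| $\ge5$ | $p\le\frac{n+1}{n-1}$ | $p\ge2$, $n\le8$ | $p<p_S(n)$ | $p\ge p_S(n)$ |

For the MGT equation this closes the gap in [CI] in every dimension. For $\tau=0$ and $n\geq4$, Theorem 1 removes the radial symmetry assumed in [R], in the range (H), and includes $p=p_S(n)$. I do not prove blow-up for nonradial data when $n\ge5$ and $\frac n{n-2}\le p<p_S(n)$; the Corollary does not need it.

The reason for existence at $p_S$ is that by time $T$ the damping has removed frequencies above $T^{-1/2}$. In the critical weighted norm, sources acting before time $T^{1/4}$ then contribute only $O(T^{-\delta})$. This lets us absorb the logarithmic loss in the endpoint weighted Strichartz estimate.

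**Notation.** We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\ell(T)=\log(2+T)$. The conjugate exponent of $p$ is $p'$. The symbol $*$ denotes space-time convolution, and $*_t$, $*_x$ denote partial convolutions. Sources and propagators vanish for $t<0$. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac13]$ and $\eta=1$ on $[\frac23,\infty)$.

## 2. Linear theory

Let $K$ be the forward fundamental solution of $L$, and put $\rho=|\xi|$. The Laplace transform in $t$ of $\widehat K(t,\xi)$ is $1/P(\lambda,\rho)$, where

$$P=\tau\lambda^3+\lambda^2+(1+\beta\lambda)\rho^2 .$$

Where the roots $\lambda_j$ are simple, $\widehat K=\sum_j e^{\lambda_jt}/P_\lambda(\lambda_j,\rho)$.

Substitute $\lambda=\rho z$ and apply the implicit function theorem at $z=\pm i$. For small $\rho$ this gives two roots with

$$\lambda_\pm=\pm i\rho-\rho^2d_\pm(\rho),\qquad \frac1{P_\lambda(\lambda_\pm,\rho)}=\frac{g_\pm(\rho)}\rho .$$

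Here $d_\pm$ and $g_\pm$ are analytic, and $d_\pm(0)=(\beta-\tau)/2>0$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a fixed large power of two $h_0$, define

$$\widehat K_{\rm lo}=\chi(h_0\rho)\sum_\pm\rho^{-1}g_\pm(\rho)e^{\lambda_\pm t},\qquad K_{\rm hi}=K-K_{\rm lo}.$$

**Lemma 2.1.** *There is $c>0$ such that $|\partial_\xi^\alpha\widehat K_{\rm hi}|\le C_\alpha e^{-ct}\langle\xi\rangle^{-2}$ for all $\alpha$. If $\tau>0$, then also $|\partial_\xi^\alpha\partial_t^j\widehat K|\le C_\alpha\langle\xi\rangle^{j-2}$ for $0\le t\le1$ and $j\le2$.*

*Proof.* Near $\xi=0$, $\widehat K_{\rm hi}$ vanishes if $\tau=0$. If $\tau>0$, it is the contribution of the third root, which is analytic in $\rho^2$ and close to $-1/\tau$.

For $\rho$ in a compact subset of $(0,\infty)$, all roots have negative real part, by the Routh–Hurwitz criterion and $\tau<\beta$. There we differentiate $\widehat K=\frac1{2\pi i}\oint e^{\lambda t}P^{-1}d\lambda$, using a fixed contour in the open left half-plane.

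For large $\rho$, one root is $-1/\beta+O(\rho^{-2})$. The remaining roots are

$$\pm i\sqrt{\beta/\tau}\,\rho-\frac{\beta-\tau}{2\beta\tau}+O(\rho^{-1})\quad(\tau>0),\qquad -\beta\rho^2+O(1)\quad(\tau=0).$$

The roots and the coefficients $1/P_\lambda(\lambda_j,\rho)=O(\rho^{-2})$ have convergent Laurent expansions at infinity. Each $\xi$-derivative of an exponential costs a factor $O(t)$, or $O(t\rho)$ for the last root. These factors are absorbed by the exponential decay. For $\tau>0$, each $t$-derivative costs $O(\rho)$.

For bounded $\xi$ the second assertion follows from the smoothness of $\widehat K$. ∎

By Plancherel's theorem, for every integer $N\ge0$,

$$\|\langle x\rangle^NK_{\rm hi}(t)f\|_{H^2}\lesssim e^{-ct}\|\langle x\rangle^Nf\|_{2}. \tag{2.1}$$

**Dyadic pieces.** Put $\psi(\rho)=\chi(\rho)-\chi(2\rho)$. Then $K_{\rm lo}=\sum_hK_h$, summed over dyadic $h\ge h_0$, where for $t>0$

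$$\widehat K_h=\sum_\pm h\,e^{\pm it|\xi|}\,m_h^\pm(t/h^2,h\xi),\qquad m_h^\pm(s,\zeta)=\frac{\psi(|\zeta|)}{|\zeta|}\,g_\pm\Big(\frac{|\zeta|}h\Big)e^{-s|\zeta|^2d_\pm(|\zeta|/h)}.$$

Uniformly in $h$,

$$|\partial_{s,\zeta}^\alpha m_h^\pm|\le C_\alpha e^{-cs}\qquad(s\ge-1). \tag{2.2}$$

The standard stationary phase bound for frequency-localized waves gives

$$\|K_h(t)\|_{L^1\to L^\infty}\lesssim h^{1-n}(1+t/h)^{-(n-1)/2}e^{-ct/h^2}.$$

Interpolate this with the $L^2$ bound $Che^{-ct/h^2}$ and use Bernstein's inequality. For $q\ge2$ and $1\le r\le q'$ we get

$$\|K_h(t)\|_{L^r\to L^q}\lesssim h^{1-n(\frac1r-\frac1q)}(1+t/h)^{-(n-1)(\frac12-\frac1q)}e^{-ct/h^2}. \tag{2.3}$$

**The integral equation.** Put

$$v=(1-\eta(t))\big(u_0+tu_1+\tau K(t)u_2\big),\qquad G=-Lv\quad(t>0).$$

The function $v$ has the prescribed Cauchy data, so the linear solution is $v+K*G$. Both $v$ and $G$ vanish for $t\ge1$. Since $LK=0$ for $t>0$, the $u_2$-terms in $G$ involve only $\partial_t^jK(t)u_2$ with $j\le2$, and $\Delta K(t)u_2$. Lemma 2.1 therefore gives

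$$\sup_t\big(\|\langle x\rangle^nv(t)\|_{H^2}+\|\langle x\rangle^nG(t)\|_2\big)\lesssim\varepsilon. \tag{2.4}$$

An *$H^2$ solution* is a function $u\in C([0,T);H^2)$ satisfying

$$u=v+K*(G+|u|^p). \tag{2.5}$$

The operators $K(t):L^2\to H^2$ are locally bounded and strongly continuous. Under (H), the map $u\mapsto|u|^p$ from $H^2$ to $L^2$ is Lipschitz on bounded sets. Hence there is a unique maximal $H^2$ solution, and its norm is unbounded if its lifespan is finite.

To prove Theorem 1, it suffices to find Banach function spaces $X$ and $Y\subset L^1_{\rm loc}([0,\infty);L^2)$ such that

$$\|K*F\|_X\lesssim\|F\|_Y,\qquad \||f|^{p-1}g\|_Y\lesssim\|f\|_X^{p-1}\|g\|_X,\qquad \|v\|_X+\|G\|_Y\lesssim\varepsilon. \tag{2.6}$$

Indeed, the right side of (2.5) is then a contraction on a small ball of $X$. The fixed point lies in $C([0,\infty);H^2)$ because $|u|^p\in Y$.

## 3. Proof of Theorem 1: the unweighted cases

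**Case I: $p\ge2$ and $p>p_D(n)$.** Use (2.3) with $(r,q)=(1,p)$. For $h\le t$ the bound is

$$t^{-(n-1)(\frac12-\frac1p)}\,h^{\frac1p-\frac{n-1}2}e^{-ct/h^2},$$

and for $h\ge t$ it is $h^{1-n/p'}$. Both powers of $h$ are negative, so the sum is dominated by $h\approx\langle t\rangle^{1/2}$. Together with Bernstein's inequality, (2.1) and $H^2\subset L^p\cap L^{2p}$, this gives

$$\|K(t)f\|_{L^p\cap L^{2p}}\lesssim\langle t\rangle^{-\alpha}\|f\|_{L^1\cap L^2},\qquad \alpha=\frac{3(n-1)}4-\frac{n-\frac12}p .$$

This is the usual diffusion-wave rate; compare [Sh]. The condition $p>p_D(n)$ says exactly that $p\alpha>1$. Therefore

$$\int_0^t\langle t-s\rangle^{-\alpha}\langle s\rangle^{-p\alpha}ds\lesssim\langle t\rangle^{-\alpha},$$

and (2.6) holds with

$$\|u\|_X=\sup_t\langle t\rangle^\alpha\|u(t)\|_{L^p\cap L^{2p}},\qquad \|F\|_Y=\sup_t\langle t\rangle^{p\alpha}\|F(t)\|_{L^1\cap L^2}.$$

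If $u_0=u_1=0$, the linear solution is $\tau K(t)u_2$, whose $X$-norm is $O(\|u_2\|_{L^1\cap L^2})$. This proves the last sentence of Theorem 1.

**Case II: $\frac{n+3}{n-1}\le p<2$.** Let $q=\frac{2(n+1)}{n-1}$, so that $q\le pq'\le2p$. By (2.3), $\|K_h(t)\|_{L^{q'}\to L^q}\lesssim(h+t)^{-2/q}$. Since $q'\le2\le q$, the Littlewood–Paley inequalities give the bound $\langle t\rangle^{-2/q}$ for $K_{\rm lo}(t)$. With Bernstein's inequality and (2.1),

$$\|K(t)f\|_{L^q\cap L^{2p}}\lesssim\langle t\rangle^{-2/q}\|f\|_{L^{q'}\cap L^2}.$$

Take

$$X=(L^q\cap L^\infty)_t(L^q\cap L^{2p})_x,\qquad Y=L^{q'}_t(L^{q'}\cap L^2)_x.$$

The first estimate in (2.6) follows from the Hardy–Littlewood–Sobolev and Hölder inequalities in $t$. The second follows from $q\le pq'\le2p$, and the third from (2.4).

## 4. Proof of Theorem 1: the Strauss range and its endpoint

It remains to treat $n\ge4$ and $p_S(n)\le p<\frac{n+3}{n-1}$. Put

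$$q=p+1,\qquad\theta=\frac12-\frac1q,\qquad\gamma=\frac{n-1}2-\frac nq .$$

The assumptions on $p$ give

$$2<q<\frac{2(n+1)}{n-1},\qquad 0<\gamma<\frac1q\le p\gamma. \tag{4.1}$$

We also have the scaling identity

$$2\gamma+2+\frac{n+1}q=\frac2q+\frac{n+1}{q'}. \tag{4.2}$$

For $z=(t,x)\in\mathbb R^{1+n}$ and $h\ge1$, define

$$w_h(z)=(h+|t|+|x|)\big(h+\big||t|-|x|\big|\big),\qquad w=w_1.$$

Then $w\le w_h$, $w_h(hz)=h^2w(z)$ and $w_h(z)\lesssim\langle(z-z')/h\rangle^2w_h(z')$.

### 4.1 The free wave equation

We use Tataru's dispersive estimate on hyperbolic space ([T, Theorem 3]; see also [SSW, Lemma 4.1]) in the following weakened form. Let $D_0=(-\Delta_{\mathbb H^n}-(n-1)^2/4)^{1/2}$. For $2<q<\frac{2(n+1)}{n-1}$ and $s>0$,

$$\|D_0^{-1}\sin(sD_0)f\|_{L^q(\mathbb H^n)}\lesssim(1+s)(\sinh s)^{-(n-1)\theta}\|f\|_{L^{q'}(\mathbb H^n)}. \tag{4.3}$$

The cited estimate has on the right the $L^{q'}$-Sobolev norm of order $(n+1)\theta-1$. That order is negative here, so (4.3) follows.

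Let $W$ be the forward fundamental solution of $\Box=\partial_t^2-\Delta$. The next lemma is the endpoint, with logarithmic loss, of the weighted Strichartz estimate of Georgiev, Lindblad and Sogge [GLS]. Its first step follows [T].

**Lemma 4.1.** *For $T,h\ge1$ and $F$ supported in $t\ge0$,*

$$\|w_h^\gamma\,W*F\|_{L^q(t\le T)}\lesssim\ell(T)^3\|w_h^{1/q}F\|_{q'}.$$

*Proof.* By (4.2) we may assume $h=1$.

*Step 1.* Suppose that $F$ is supported in $t-|x|\ge1$. Then so is $W*F$. By density we may take $F$ smooth and compactly supported.

Write $(t,x)=e^s\omega$ with $\omega\in\mathbb H^n$, so that $dx\,dt=e^{(n+1)s}ds\,d\omega$. The function $V=e^{(n-1)s/2}\,W*F$ vanishes for $s<0$ and solves

$$(\partial_s^2+D_0^2)V=e^{(n+3)s/2}F=:\widetilde F.$$

By (4.3),

$$e^{(n-1)\theta s}\|V(s)\|_q\lesssim\int_0^sk(s-s')\,e^{(n-1)\theta s'}\|\widetilde F(s')\|_{q'}\,ds',\qquad k(s)=1+s+s^{-(n-1)\theta}.$$

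Since $(n-1)\theta q/2<1$, we have $\|k\|_{L^{q/2}(0,\log T)}\lesssim\ell(T)^2$. Apply Young's inequality and return to the variables $(t,x)$. This gives

$$\|(t^2-|x|^2)^\gamma\, W*F\|_{L^q(t\le T)}\lesssim\ell(T)^2\|(t^2-|x|^2)^{1/q}F\|_{q'}. \tag{4.4}$$

*Step 2.* In general, write $F=\sum_QF_Q$ over $Q=1,2,4,\dots$. Here $F_1$ is the restriction of $F$ to $|x|-t\le1$, and for $Q\ge2$, $F_Q$ is its restriction to $Q/2<|x|-t\le Q$.

Put $t'=t+2Q$. Both $F_Q$ and $W*F_Q$ are supported in $\{t\geq 0,\ t'-|x|\ge Q\}$. On this set $w\lesssim t'^2-|x|^2$, and the reverse inequality holds on the support of $F_Q$. Rescaling (4.4) by $Q$ and using (4.2), we obtain

$$\|w^\gamma\, W*F_Q\|_{L^q(t\le T)}\lesssim\ell(T)^2\|w^{1/q}F_Q\|_{q'}.$$

There are $O(\ell(T))$ terms with $Q\le8T$. For $Q>8T$ and $t\le T$, the function $W*F_Q$ is supported in $Q/4\le|x|\le2Q$. These sets have bounded overlap and $q'\le q$, so those terms sum without further loss. ∎

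### 4.2 Transfer to the damped equation

Let $\Psi_h(z)=h^{-n-1}\langle z/h\rangle^{-n-3}$.

**Lemma 4.2.** *If $h\geq1$ and $F$ is supported in $0\le t\le S$, then*

$$\|w_h^{1/q}(\Psi_h*|F|)\|_{q'}\lesssim\big(\ell(h)\min\{1,S/h\}\big)^{1/q}\|w^{1/q}F\|_{q'}.$$

*Proof.* Fix $t$ and a ball $B\subset\mathbb R^n$ of radius $h$. With $r=|x|$,

$$\frac{w_h}w\le\Big(1+\frac hr\Big)\Big(1+\frac h{1+||t|-r|}\Big).$$

The set $B\cap\{|x|=r\}$ has area $O(\min\{r,h\}^{n-1})$, and it is empty for $r$ outside an interval of length $2h$. Since $n\ge2$, it follows that $\int_Bw_h/w\,dx\lesssim h^n\ell(h)$.

Put $\widetilde\Psi_h(z)=h^{-n-1}\langle z/h\rangle^{-n-2}$. Summing over balls and integrating in time gives

$$\widetilde\Psi_h*\big(1_{\{0\le t\le S\}}w_h/w\big)\lesssim A:=\ell(h)\min\{1,S/h\}.$$

Since $2/q<1$, Hölder's inequality yields

$$w_h^{1/q}(\Psi_h*|F|)\lesssim\widetilde\Psi_h*(w_h^{1/q}|F|)\lesssim A^{1/q}\Big(\widetilde\Psi_h*(w^{1/q}|F|)^{q'}\Big)^{1/q'}.$$

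Take the $L^{q'}$ norm and use $\|\widetilde\Psi_h\|_1\lesssim1$. ∎

**Proposition 4.3.** *There is $\delta>0$ such that the following hold.*

*(a) For $T\ge1$,*

$$\|w^\gamma K_{\rm lo}*F\|_{L^q(t\le T)}\lesssim\ell(T)^5\|w^{1/q}F\|_{L^{q'}(t\le T)}.$$

*(b) If $T\ge16$ and $F$ is supported in $0\le t\le T^{1/4}$, then*

$$\|w^\gamma K_{\rm lo}*F\|_{L^q(T/2\le t\le T)}\lesssim T^{-\delta}\|w^{1/q}F\|_{q'}.$$

*Proof.* Choose $\widetilde\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $\operatorname{supp}\psi$. Define undamped kernels by

$$\widehat E_h^\pm=1_{\{t>0\}}\,h\,e^{\pm it|\xi|}\,\widetilde\psi(h|\xi|).$$

Then $E_h^\pm=W*\Theta_h+h^2\Theta_h'$, where

$$\Theta_h=\Box\big(\eta(t/h)E_h^\pm\big),\qquad\Theta_h'=h^{-2}(1-\eta(t/h))E_h^\pm .$$

Both functions are supported in $0\le t\le h$. By scaling, $|\Theta_h|+|\Theta_h'|\lesssim\Psi_h$. We claim that

$$\|w_h^\gamma E_h^\pm*F\|_{L^q(t\le T)}\lesssim\ell(T)^3\|w_h^{1/q}(\Psi_h*|F|)\|_{q'}. \tag{4.5}$$

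For the term $W*\Theta_h*F$ this is Lemma 4.1. For the other term, (4.2) reduces the claim to $h=1$. It then follows from $q\ge q'$ and $\gamma\le1/q$, because $w$ and $\Psi_1*|F|$ are each comparable to a constant on every unit cube.

Now let $s_0\ge0$. By (2.2) and Fourier inversion,

$$\eta(s-s_0+1)\,m_h^\pm(s,\zeta)=\iint B^\pm(\omega,y)e^{i\omega s-iy\cdot\zeta}\,d\omega\,dy,$$

where, uniformly in $h$ and $s_0$,

$$\iint|B^\pm(\omega,y)|\langle y\rangle^{n+3}\,d\omega\,dy\lesssim e^{-cs_0}.$$

Consequently, for $t>h^2s_0$,

$$K_h(t,x)=\sum_\pm\iint B^\pm(\omega,y)\,e^{i\omega t/h^2}E_h^\pm(t,x-hy)\,d\omega\,dy. \tag{4.6}$$

In a convolution, the factor $e^{i\omega(t-t')/h^2}$ splits into unimodular factors on the output and on the source. Translating $F$ by $hy$ in space increases $\Psi_h*|F|$ by at most a factor $C\langle y\rangle^{n+3}$.

For (a), we may assume $F$ is supported in $t\le S:=T$, and we take $s_0=0$. For (b), take $S=T^{1/4}$ and $s_0=T/(4h^2)$; only time differences larger than $T/4$ occur. In both cases, (4.5), (4.6) and Lemma 4.2 bound the relevant norm of $w^\gamma K_h*F$ by

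$$C\,\ell(T)^3e^{-cs_0}\big(\ell(h)\min\{1,S/h\}\big)^{1/q}\|w^{1/q}F\|_{q'}.$$

The sum of the coefficients over dyadic $h$ is $O(\ell(T)^5)$ in case (a) and $O(\ell(T)^4T^{-1/(4q)})$ in case (b). ∎

### 4.3 The fixed point

Write $f^{[r]}(t,x)=\|f(t,\cdot)\|_{L^r(B(x,1))}$. Let $\Sigma_0=[0,1]\times\mathbb R^n$, and $\Sigma_j=[2^{j-1},2^j]\times\mathbb R^n$ for $j\geq1$. With $\Lambda=6/(p-1)$, define

$$\|u\|_X=\sup_j(1+j)^\Lambda\|w^\gamma u^{[2p]}\|_{L^q(\Sigma_j)},\qquad \|F\|_Y=\sup_j(1+j)^{p\Lambda}\|w^{1/q}F^{[2]}\|_{L^{q'}(\Sigma_j)}.$$

Since $q'\le2$, we have $\|F(t)\|_2\lesssim\|F^{[2]}(t)\|_{q'}$. Hence $Y\subset L^1_{\rm loc}L^2$.

The second estimate in (2.6) follows from Hölder's inequality, $pq'=q$, and $w^{1/q}\le w^{p\gamma}$, which holds by (4.1). The third follows from (2.4), Sobolev's inequality and Hölder's inequality, because $w^\gamma\le w^{1/q}\lesssim\langle x\rangle$ on $\Sigma_0$.

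For the first estimate, we check that both parts of Proposition 4.3 hold with $(K*F)^{[2p]}$ on the left and $F^{[2]}$ on the right.

*Low frequencies.* The function $f=K_{\rm lo}*F$ has spatial frequencies in a fixed ball. Therefore $f^{[2p]}\lesssim\langle x\rangle^{-n-3}*_x|f|$, and so $\|w^\gamma f^{[2p]}(t)\|_q\lesssim\|w^\gamma f(t)\|_q$. Also $\|w^{1/q}F(t)\|_{q'}\lesssim\|w^{1/q}F^{[2]}(t)\|_{q'}$. Thus Proposition 4.3 applies.

*High frequencies.* Write $F=|B(0,1)|^{-1}\int F1_{B(y,1)}\,dy$. Apply (2.1), centred at $y$, and $H^2\subset L^{2p}$. This gives

$$(K_{\rm hi}*F)^{[2p]}\lesssim\big(1_{\{t>0\}}e^{-ct}\langle x\rangle^{-n-3}\big)*F^{[2]}.$$

Since $w^\gamma(z)\lesssim\langle z-z'\rangle w^{1/q}(z')$, Young's inequality gives (a) with a bounded constant and (b) with an exponentially small one.

Finally, let $T=2^j$ with $j\ge4$, and split $F$ at time $T^{1/4}$. Use (b) for the early part and (a) for the late part:

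$$\|w^\gamma(K*F)^{[2p]}\|_{L^q(\Sigma_j)}\lesssim\Big(2^{-j\delta}+(1+j)^5\sum_{j/4\le i\le j}(1+i)^{-p\Lambda}\Big)\|F\|_Y\lesssim(1+j)^{-\Lambda}\|F\|_Y .$$

The last step uses $6-p\Lambda=-\Lambda$. For $j\le3$, part (a) suffices. This proves (2.6) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $L^*=-\tau\partial_t^3+\partial_t^2-\Delta+\beta\Delta\partial_t$. A *global weak solution* is a function $u\in L^p_{\rm loc}([0,\infty)\times\mathbb R^n)$ such that

$$\iint|u|^p\Phi+\mathcal D(\Phi)=\iint u\,L^*\Phi \tag{5.1}$$

for all $\Phi\in C_c^\infty([0,\infty)\times\mathbb R^n)$, where

$$\mathcal D(\Phi)=\int\big[(u_1+\tau u_2)\Phi-(u_0+\tau u_1)\Phi_t+u_0(\tau\Phi_{tt}-\beta\Delta\Phi)\big]_{t=0}\,dx.$$

For $u_0=u_1=0$ this is the definition in [CI]. Global $H^2$ solutions are weak solutions.

Suppose that $u$ is a global weak solution, and set

$$M(R)=\iint_{t+|x|\le R}|u|^p,\qquad a_*=n+1-2p',\qquad b=n+\frac12-\frac{3(n-1)p}4 .$$

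Note that $b\ge0$ if and only if $p\le p_D(n)$. A direct computation gives

$$2(p-1)\big[(2-p)a_*-2b\big]=(n-1)p^2-(n+1)p-2. \tag{5.2}$$

### Step 1. An upper bound, valid for every $p>1$

This is the usual test function argument, as in [CI]. Take $\Phi=\phi_0(t/R,x/R)^k$, where $k\ge3p'$ is an integer and $0\le\phi_0\le1$ is a cutoff equal to $1$ on $\{|t|+|x|\le1\}$.

Then $|L^*\Phi|\lesssim R^{-2}\Phi^{1/p}$, and $\mathcal D(\Phi)\to\int(u_1+\tau u_2)>0$ as $R\to\infty$. In particular $u\not\equiv0$. Hölder's inequality gives

$$0<c\le M(R)\lesssim R^{a_*}\qquad\text{for large }R. \tag{5.3}$$

Hence $a_*\ge0$, and

$$a:=\limsup_{R\to\infty}\frac{\log M(R)}{\log R}\in[0,a_*].$$

### Step 2. Good radii

Let $\nu=1/2$ if $n=2$, and $\nu=1$ if $n\ge3$. The hypotheses of Theorem 2 give $a_*\le1/7$ for $n=2$, $a_*\le1/2$ for $n=3$, and $a_*<1$ for $n\ge4$. So we can fix $a'\in(a_*,\nu)$. Call $R$ *good* if

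$$M(\rho)\le2(\rho/R)^{a'}M(R)\qquad\text{for all }\rho\ge R.$$

For large $R_1$, the continuous function $M(\rho)\rho^{-a'}$ attains its maximum on $[R_1,\infty)$. Any maximizer $R$ is good and satisfies $M(R)\ge(R/R_1)^{a'}M(R_1)$. It follows that, for each $\epsilon>0$, there are arbitrarily large good $R$ with $M(R)\ge R^{a-\epsilon}$.

### Step 3. An almost positive free wave

Let $k=3n+3$. Choose $0\le\varphi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Choose $e_j\in C_c^\infty(-1,1)$ with $\int y^ie_j(y)\,dy=\delta_{ij}$ for $0\le i,j<k$. For $A\ge2$, set

$$\varphi(y)=\varphi_0(y)-\sum_{j<k}\Big(\int s^j\varphi_0(s)\,ds\Big)A^{-1-j}e_j(y/A).$$

The moments of $\varphi$ of order less than $k$ vanish. Moreover, with $C$ independent of $A$,

$$\varphi\ge1_{[-1,1]}-\frac CA\,1_{[-A,A]}. \tag{5.4}$$

Let $d\omega$ be the normalized measure on $S^{n-1}$, and define

$$H(t,x)=\int_{S^{n-1}}\varphi(x\cdot\omega-t)\,d\omega=c_nr^{2-n}\int_{-r}^r\varphi(y-t)(r^2-y^2)^{\frac{n-3}2}dy,\qquad r=|x|.$$

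Then $\Box H=0$. For $t\ge0$ and $j\le3$,

$$|\partial_t^jH|\le C_A\langle t+r\rangle^{-\frac{n-1}2}\langle r-t\rangle^{-2n-4}. \tag{5.5}$$

To see this, note first that $H$ is bounded and vanishes for $r<t-A$. For $|r-t|\le2A$ and $r$ large, the last integral formula gives $H=O(r^{-(n-1)/2})$. For $r>t+2A$, expand $(r^2-y^2)^{(n-3)/2}$ about $y=t$ and use the vanishing moments. This gives

$$H=O\big(r^{-(n-1)/2}(r-t)^{(n-3)/2-k}\big).$$

Time derivatives only replace $\varphi$ by its derivatives, which have the same vanishing moments. In the last region the same bound holds for spatial derivatives.

Now take

$$\Phi_R=(1-\eta(t/R^2))\,H(t/R,x/R).$$

By (5.3) and the decay just proved, a spatial cutoff argument shows that $\Phi_R$ is admissible in (5.1).

The set $\{\omega:|x\cdot\omega-t|\le AR\}$ has measure at most $C\min\{1,(AR/(t+|x|))^\nu\}$. So for large good $R$, (5.4) gives

$$\iint|u|^p\Phi_R\ge M(R)-\frac CA\sum_{i\ge0}2^{-i\nu}M(2^iAR)\ge(1-CA^{a'-1})M(R).$$

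Fix $A$ so large that the last factor is at least $1/2$ and $\varphi(0)>0$. Then $\mathcal D(\Phi_R)\to\varphi(0)\int(u_1+\tau u_2)>0$.

### Step 4. An inequality between the scales $R$ and $R^2$

Since $\Delta H=H_{tt}$, the estimate (5.5) implies

$$|L^*\Phi_R|\lesssim R^{-3}\,1_{\{t\le R^2\}}\Big\langle\frac{t+r}R\Big\rangle^{-\frac{n-1}2}\Big\langle\frac{r-t}R\Big\rangle^{-2n-4}.$$

Let $\rho_i=2^iR$. Put $\Omega_0=\{t+r\le R\}$ and $\Omega_i=\{\rho_{i-1}<t+r\le\rho_i\}$ for $i\ge1$. Then

$$\|L^*\Phi_R\|_{L^{p'}(\Omega_i)}\lesssim R^{-3}\Big(\frac R{\rho_i}\Big)^{\frac{n-1}2}(\rho_i^nR)^{1/p'}=R^{-2b/p}\Big(\frac{\rho_i}{R^2}\Big)^\sigma,\qquad\sigma=\frac n{p'}-\frac{n-1}2 .$$

If $\rho_i>8R^2$, then $r-t\ge\rho_i/4$ on $\Omega_i\cap\{t\le R^2\}$, so $|L^*\Phi_R|\lesssim\rho_i^{-n-2}$ there. By (5.3), these regions contribute $o(1)$ to (5.1), and this is absorbed by $M(R)\geq c$. Thus, for all large good $R$,

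$$M(R)\lesssim R^{-2b/p}\sum_{\rho_i\le8R^2}\Big(\frac{\rho_i}{R^2}\Big)^\sigma\|u\|_{L^p(\Omega_i)}. \tag{5.6}$$

Insert $\|u\|_{L^p(\Omega_i)}\lesssim\rho_i^{(a+\epsilon)/p}$. The resulting terms form a geometric progression, so the largest is the first or the last. Hence

$$M(R)\lesssim\log R\,\big(R^{a_*-1+\epsilon}+R^{2(a+\epsilon-b)/p}\big).$$

Use the radii from Step 2 and let $\epsilon\to0$. Since $a\ge0>a_*-1$, we obtain

$$(2-p)\,a\ge2b. \tag{5.7}$$

If $n\ge4$, then $p<\frac n{n-2}\le p_S(n)\le2$. So (5.7) and $a\le a_*$ contradict (5.2).

If $n=2,3$, then $a_*\ge0$ forces $p\ge2$, while $b\ge0$ by hypothesis. So (5.7) is impossible unless $p=p_D(n)$ and $a=0$.

### Step 5. The critical case for $n=2,3$

Now $b=a=0$, $p>2$ and $\sigma>0$. By (5.6), there is a constant $C_1$ such that

$$M(R)^p\le C_1M(8R^2)\qquad\text{for all large good }R.$$

Given a large $R_1$, choose $\epsilon\in(0,a')$ with $(8R_1)^\epsilon\le2$. Since $a=0$, the function $M(\rho)\rho^{-\epsilon}$ attains its maximum on $[R_1,\infty)$, say at $R$. This $R$ is good, and

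$$M(8R^2)\le(8R)^\epsilon M(R),\qquad (R/R_1)^\epsilon\le M(R)/M(R_1).$$

Therefore $M(R)^p\le2C_1M(R)^2/M(R_1)$. Since $p>2$ and $M(R)\ge M(R_1)$, we get $M(R_1)^{p-1}\le2C_1$.

Thus $M$ is bounded, and consequently every large $R$ is good. Now (5.6) gives

$$M(R)\lesssim R^{-\sigma}+\big(M(\infty)-M(R)\big)^{1/p}\to0 .$$

This contradicts (5.3). ∎

## 6. Proof of Theorem 3

Suppose that the solution is global, and let the data be supported in $|x|\le R_0$, with $R_0\geq1$. By uniqueness, $u$ is radial. The operator $L$ is strictly hyperbolic with speed $c_0=\sqrt{\beta/\tau}$, so $u$ is supported in $|x|\le R_0+c_0t$. Step 1 of Section 5 applies, and we keep its notation.

The difficulty is that $c_0>1$. We first show that $u$ is negligible well outside the cone of speed $1$, although no smallness of $u$ is available. Put

$$\kappa(\lambda)=\lambda\sqrt{\frac{1+\tau\lambda}{1+\beta\lambda}}\qquad(\lambda>0).$$

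Then $\lambda/c_0\le\kappa(\lambda)\le\lambda$, and $\lambda-\kappa(\lambda)=O(\lambda^2)$ as $\lambda\to0$.

### 6.1 The one-dimensional kernel

We use subordination, a classical device in linear viscoelasticity [P]. If $\operatorname{Im}\lambda>0$, then both $\lambda$ and

$$\frac{\lambda(1+\tau\lambda)}{1+\beta\lambda}=\frac\tau\beta\lambda+\Big(1-\frac\tau\beta\Big)\frac\lambda{1+\beta\lambda}$$

lie in the upper half-plane. So does their geometric mean $\kappa(\lambda)$. Hence $\kappa$ is a complete Bernstein function [SSV, Theorem 6.2], with $\kappa(0)=0$. This has two consequences.

- There are probability measures $\mu_y$, $y\ge0$, on $[0,\infty)$ with Laplace transforms $e^{-y\kappa(\lambda)}$ [SSV, Theorem 5.2].
- The function $1/\kappa$ is a Stieltjes function [SSV, Theorem 7.3]. Since $\lambda/\kappa(\lambda)\to c_0$ as $\lambda\to\infty$, it equals $\int_{[0,\infty)}(\lambda+s)^{-1}\pi(ds)$ for a positive measure $\pi$ of mass $c_0$. So it is the Laplace transform of $k(t)=\int e^{-st}\pi(ds)$, and $0\le k\le c_0$.

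Let $L^{(1)}$ be the operator $L$ in one space dimension. Let $K^{(1)}(t,y)$ be its forward fundamental solution, and put $\Gamma=(1+\beta\partial_t)K^{(1)}$. The Laplace transform of $K^{(1)}$ in $t$ is $e^{-\kappa|y|}/(2\kappa(1+\beta\lambda))$. Therefore

$$\Gamma=\tfrac12\,k*_t\mu_{|y|},\qquad K^{(1)}=\beta^{-1}e^{-t/\beta}*_t\Gamma,\qquad\partial_y\Gamma=-\tfrac12\operatorname{sgn}(y)\,\mu_{|y|}. \tag{6.1}$$

In particular, for every $\lambda>0$,

$$0\le K^{(1)}(t,y),\ \Gamma(t,y)\le\tfrac{c_0}2\,\mu_{|y|}([0,t])\le\tfrac{c_0}2\,e^{\lambda t-\kappa(\lambda)|y|}. \tag{6.2}$$

### 6.2 Decay outside the unit cone

**Lemma 6.1.** *Let $\kappa_T=\kappa(T^{-1/2})$. There is $C$ such that, for all $T\ge2$,*

$$\|e^{\kappa_T(|x|-t)}u\|_{L^p(\{0\le t\le T,\ |x|\ge R_0+1\})}\le CT^C .$$

*Proof.* Put $U=r^{(n-1)/2}u$, $\vartheta(r)=\eta(r-R_0)$ and $V=\vartheta U$. Extend $V$ by zero to all $(t,r)\in\mathbb R^2$. The data vanish on the support of $\vartheta$. So, with $d_n=(n-1)(n-3)/4$, we have in the sense of distributions on $\mathbb R^2$

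$$L^{(1)}V=|u|^{p-1}|V|-(1+\beta\partial_t)\big[d_nr^{-2}V+2\partial_r(\vartheta'U)-\vartheta''U\big].$$

Convolving with $K^{(1)}$ gives

$$V=V_0+K^{(1)}*(|u|^{p-1}|V|)-d_n\,\Gamma*(r^{-2}V), \tag{6.3}$$

where

$$V_0=\Gamma*(\vartheta''U)-2\,\partial_y\Gamma*(\vartheta'U).$$

Let $\lambda=T^{-1/2}$ and $E=e^{\kappa_Tr-\lambda t}$. For $0\le t\le T$ we have $E\approx e^{\kappa_T(r-t)}$. We work on

$$D=[0,T]\times[R_0,R_0+c_0T]$$

with the measure $dr\,dt$, and put $\mathcal Q=|u|^{p-1}+r^{-2}$. By (5.3),

$$\|U\|_{L^p(D)}+\|\mathcal Q\|_{L^{p'}(D)}\lesssim T^C .$$

We claim that also $\|EV_0\|_{L^p(D)}\lesssim T^C$. The functions $\vartheta'$ and $\vartheta''$ are supported in $[R_0,R_0+1]$, where $E\lesssim1$. For the first term of $V_0$, the claim follows from (6.2). For the second, use (6.1), Minkowski's inequality in $r'$, and

$$\|e^{-\lambda t}(\mu_{|r-r'|}*_tf)\|_{L^p(0,T)}\le e^{-\kappa_T|r-r'|}\|e^{-\lambda t}f\|_{L^p(0,T)}.$$

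Now define the finite quantity

$$Z(t)=\iint_{D\cap\{s\le t\}}\mathcal Q\,E\,|V|\,dr\,ds.$$

By (6.2) and (6.3),

$$E|V|\le E|V_0|+CZ(t)\qquad\text{a.e. on }D. \tag{6.4}$$

Split the integral defining $Z$ into the parts $r\le s$ and $r>s$. On the first part $E\le1$. On the second we use (6.4). Hölder's inequality then gives

$$Z(t)\le CT^C+C\int_0^t\mathcal A(s)Z(s)\,ds,\qquad \mathcal A(s)=\int_{\max\{s,R_0\}}^{R_0+c_0T}\mathcal Q(s,r)\,dr .$$

To estimate $\int\mathcal A$, consider $D_\rho=\{0\le s\le r,\ \rho\le r\le2\rho\}$ for $\rho\ge1$. This set has area $O(\rho^2)$, and (5.3) gives

$$\iint_{D_\rho}|u|^p\,dr\,ds\lesssim\rho^{1-n}M(4\rho)\lesssim\rho^{2-2p'}.$$

Hence

$$\iint_{D_\rho}\mathcal Q\,dr\,ds\lesssim(\rho^{2-2p'})^{1/p'}\rho^{2/p}+1\lesssim1 .$$

Summing over dyadic $\rho\lesssim T$ gives $\int_0^T\mathcal A\lesssim\log T$. By Gronwall's inequality, $Z(T)\lesssim T^C$ with a larger $C$. The lemma now follows from (6.4). ∎

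### 6.3 Conclusion

We use an exponential test function of the type introduced by Yordanov and Zhang [YZ]:

$$H_R(t,x)=e^{-t/R}\int_{S^{n-1}}e^{\kappa(1/R)\,x\cdot\omega}\,d\omega .$$

By the definition of $\kappa$, $L^*H_R=0$. Moreover,

$$e^{-t/R}\le H_R\lesssim\langle x/R\rangle^{-\frac{n-1}2}e^{(|x|-t)/R}.$$

Fix a small $\epsilon>0$. Let $T=R^{2-\epsilon}$ and $\Phi=(1-\eta(t/T))H_R$. This function is admissible in (5.1), because $u$ has bounded support for $t\le T$. For large $R$ we have $\mathcal D(\Phi)>0$ and

$$|L^*\Phi|\lesssim(RT)^{-1}H_R\,1_{\{T/3\le t\le T\}}.$$

Hence

$$M(R)\lesssim\frac1{RT}\int_{T/3}^T\!\int|u|\,H_R\,dx\,dt .$$

For large $R$ we have $\kappa_T\ge2/R$. So on $|x|\ge t+R$,

$$H_R\lesssim e^{\kappa_T(|x|-t)}e^{-\kappa_TR/2}.$$

By Lemma 6.1, this region contributes $O(T^Ce^{-cR^{\epsilon/2}})=o(1)$.

On $\{T/3\le t\le T,\ |x|\le t+R\}$, the $L^{p'}$ norm of $H_R$ is $O\big((R/T)^{(n-1)/2}(T^nR)^{1/p'}\big)$. Therefore, for all large $R$,

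$$M(R)\lesssim\frac1{RT}\Big(\frac RT\Big)^{\frac{n-1}2}(T^nR)^{1/p'}M(3T)^{1/p}.$$

Take logarithms, divide by $\log R$, and pass to the upper limit as $R\to\infty$. Then let $\epsilon\to0$. We obtain $a\le2(a-b)/p$, which is (5.7).

Since $p<p_S(n)<2$ and $a\le a_*$, it follows that $(2-p)a_*\ge2b$. By (5.2) this means $p\ge p_S(n)$, a contradiction. ∎
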